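\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bt}{\mathbf t}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{{2\to2}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi }
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\tr}{tr}

\title[Sparse ERGMs in the localized regime]{Sparse exponential random graph models\\ in the full localized regime}
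\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the free energy and typical structure of sparse exponential random graph models built from subgraphs of maximum degree at most $\Delta$. The Hamiltonian may be any continuous function of the subgraph densities that obeys a growth bound, and the edge density $p$ may be as small as the boundary of the Poisson regime. For ferromagnetic models this extends the clique--hub theorem of Cook and Dembo, including its spectral form, to the optimal range $p\gg n^{-1/\Delta}$. For $p\ll n^{-1/\Delta}$ we show that only a clique remains, with one exception involving the $4$-cycle. Without monotonicity new phases appear, such as any prescribed number of disjoint cliques. These results rest on a joint large deviation principle for subgraph densities of the \ER graph.
\end{abstract}

\maketitle
\tableofcontents

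\section{Introduction}

We identify a simple graph on $[n]$ with its adjacency matrix, and write $\bG=\bG_{n,p}$ for the \ER graph. An exponential random graph model (ERGM) tilts the law of $\bG$ by the exponential of a function of a few subgraph densities. The basic problems are to evaluate the free energy and to describe a typical sample. We study the sparse case $p\to0$, for subgraphs of maximum degree at most $\Delta\ge2$. Put
\[
M=n^2p^\Delta,\qquad L=\log(1/p),\qquad r=ML .
\]
Planting $O(M)$ edges can change a subgraph density by a constant factor, and has probability $e^{-O(r)}$. Thus $r$ is the strength at which the tilt competes with the \ER measure.

\subsection{Previous works}

Chatterjee and Diaconis \cite{ChDi} analyzed dense ERGMs through the large deviation principle (LDP) of Chatterjee and Varadhan \cite{CV}. The sparse models considered here are due to Cook and Dembo \cite{CD}, who built on \cite{LZ,BGLZ,BD,CDP}. For a nondecreasing Hamiltonian they proved that a typical sample contains an almost complete clique and hub of explicit sizes when $p\gg n^{-1/(\Delta+1)}$ \cite[Theorem 1.5]{CD}. They proved closeness to the planted model in spectral norm when $np^{2\Delta_\star}\gg\log n$, where $2\Delta_\star\in[\Delta+1,2\Delta]$ is the largest degree sum of an edge of one of the subgraphs. They obtained the same conclusions for $\bG$ conditioned on a joint upper tail event \cite[Theorem 1.8]{CD}.

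Sparser graphs have been treated for the upper tail of a \emph{single} count. Harel, Mousset and Samotij \cite{HMS} found the rate and the conditional structure for cliques. Basak and Basu \cite{BB} found the rate for every connected regular $F$ in the whole localized regime $np^{\Delta/2}\gg(\log n)^{1/(v(F)-2)}$. Basak and Karmakar \cite{BK} obtained the conditional presence of a clique or hub for $p\gg n^{-1/\Delta}$, and for non-bipartite regular graphs also for $p\ll n^{-1/\Delta}$ in the localized regime; they return to the regular case in \cite[Appendix A]{BK2}. Cohen Antonir, Harel, Mousset and Samotij \cite{CAHMS} treated irregular graphs in a range extending below $n^{-1/\Delta}$.

Upper tail estimates do not determine the free energy of a non-monotone model. For that one needs a full joint LDP, which we prove here.

\subsection{Generalized ERGMs}

Fix connected graphs $F_1,\dots,F_m$, each with at least one edge and with maximum degree at most $\Delta$. Throughout, \emph{regular} means $\Delta$-regular.

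\begin{assumption}[Localized regime]\label{as:p}
We have $p\to0$, $M\to\infty$, and $M^{v(F_k)/2}\gg r$ for every regular $F_k$. The last condition is equivalent to $np^{\Delta/2}\gg(\log n)^{1/(v(F_k)-2)}$. Moreover,
\[
\rho_n:=np^\Delta\to\rho\in[0,\infty],\qquad \theta_n:=L^{-1}\max\{\log(1/\rho_n),0\}\to\theta\in[0,\Delta/2].
\]
\end{assumption}

The two limits always exist along a subsequence. Note that $\theta=0$ unless $\rho=0$.

For a symmetric $n\times n$ matrix $X$ let
\[
t(F,X)=n^{-v(F)}\sum_{\phi:V(F)\to[n]}\ \prod_{uv\in E(F)}X_{\phi(u),\phi(v)},
\]
and let $\hat t(F,X)$ be the same expression with the sum restricted to injective $\phi$. Put $\bt(G)=(\hat t(F_k,G/p))_{k\le m}$. \emph{When $\rho=\infty$, all results below also hold with $t$ in place of $\hat t$ in this definition}, which gives exactly the model of \cite{CD}. For smaller $p$ the density $t$ is in general wrongly normalized: the mean of $t(C_4,\bG/p)$ is asymptotic to $1+2/(np^2)$. For cliques, $t$ and $\hat t$ agree at every $p$.

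Given $h:\R_{\ge0}^m\to\R$, the ERGM is the probability measure
\[
\nu(G)=e^{rh(\bt(G))-\Lambda}\,\P(\bG=G),\qquad \Lambda=\log\E e^{rh(\bt(\bG))}.
\]

\begin{assumption}\label{as:h}
The function $h$ is continuous, and $\max\{h(x),0\}=o\big(\sum_kx_k^{\Delta/e(F_k)}\big)$ as $\|x\|\to\infty$.
\end{assumption}

This is the hypothesis of \cite{CD} with monotonicity removed. Assumptions \ref{as:p} and \ref{as:h} are in force from now on.

\subsection{Profiles and the free energy}

Define measure spaces $\Omega,\Omega'$ as follows, where intervals carry Lebesgue measure.
\[
\begin{array}{c|c|c}
 &\Omega&\Omega'\\ \hline
\rho=\infty&\R_{\ge0}&[0,1]\\
0<\rho<\infty&\N,\text{ with mass }1/\rho\text{ at each point}&[0,1]\\
\rho=0&\N,\text{ with counting measure}&\R_{\ge0}
\end{array}
\]
A \emph{profile} is a pair $\omega=(W,U)$ of a symmetric function $W$ on $\R_{\ge0}^2$ and a function $U$ on $\Omega\times\Omega'$, each the indicator of a finite union of bounded rectangles. If $\rho=0$ we require every nonzero column $U(\cdot,y)$ to contain at least $\Delta$ ones. The \emph{cost} of $\omega$ is
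\[
c(\omega)=\tfrac12\int W+\int U-\theta\,\big|\{y:U(\cdot,y)\not\equiv0\}\big| .
\]

If $\rho>0$, let $\cA(F)$ be the family of nonempty independent sets of $F$ consisting of vertices of degree $\Delta$. If $\rho=0$, let $\cA(F)$ consist of the two sides of $F$ when $F$ is regular and bipartite, and be empty otherwise. With $\partial A$ the neighborhood of $A$ in $F$, set
\[
t_A(F,U)=\int\prod_{u\in A}\prod_{v\sim u}U(x_u,y_v)\,dx\,dy,\qquad
t(F,W)=\int\prod_{uv\in E(F)}W(x_u,x_v)\,dx .
\]
The first integral is over $y\in(\Omega')^{\partial A}$ and those $x\in\Omega^A$ with distinct coordinates. Finally, let
\[
T_F(\omega)=1+\sum_{A\in\cA(F)}t_A(F,U)+\one_{\{F\text{ regular}\}}\,t(F,W),\qquad T(\omega)=(T_{F_k}(\omega))_{k\le m}.
\]

\begin{theorem}\label{thm:ldp}
The vector $\bt(\bG)$ satisfies the LDP with speed $r$ and good rate function
\[
\mathcal I(x)=\lim_{\eps\downarrow0}\ \inf\{c(\omega):\|T(\omega)-x\|_\infty<\eps\}.
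\]
Moreover,
\[
\lim_{n\to\infty}\frac{\Lambda}{r}=\psi:=\sup_\omega\{h(T(\omega))-c(\omega)\}<\infty .
\]
\end{theorem}

\subsection{Typical structure for ERGMs and conditioned \ER graphs}

Let $H$ be a graph on $[n]$ and $J$ an independent set of $H$, thought of as the hub. The profile $\omega(H,J)$ is obtained by rescaling.
\begin{itemize}
\item $W$ is the adjacency matrix of $H[J^c]$, with each vertex occupying an interval of length $M^{-1/2}$.
\item $U$ is the $J\times[n]$ block of $H$. A row occupies an interval of length $1/\rho_n$ if $\rho=\infty$, and a point of $\N$ otherwise. A column occupies an interval of length $1/n$ if $\rho>0$, and of length $1/M$ if $\rho=0$. When $\rho=0$, columns with fewer than $\Delta$ ones are replaced by zero.
\end{itemize}
Write $\P_H=\P(\,\cdot\mid H\subseteq\bG)$ and $Q_H=\E_H\bG$. Off the diagonal, $Q_H=p+(1-p)H$.

\begin{theorem}\label{thm:struct}
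For every $\xi>0$ there is $\eta>0$ such that, for all large $n$, the following holds with $\nu$-probability at least $1-e^{-\eta r}$. The sample $G$ has a subgraph $H$, with an independent set $J$, such that $\omega=\omega(H,J)$ satisfies
\[
h(T(\omega))-c(\omega)\ge\psi-\xi,\qquad \|\bt(G)-T(\omega)\|_\infty\le\xi .
\]
If $\rho>0$, then also $\|G-Q_H\|_\op\le\xi\sqrt M$.
\end{theorem}

For ferromagnetic models we can identify the near-optimal profiles. Following \cite{BGLZ,CD}, let $P_{F^\star}$ be the independence polynomial of the subgraph of $F$ induced on its vertices of degree $\Delta$, and put
\[
T_F(a,b)=P_{F^\star}(b)+\one_{\{F\text{ regular}\}}a^{v(F)/2},\qquad g(a,b)=h\big((T_{F_k}(a,b))_k\big)-\tfrac a2-b .
\]
Let $\mathcal D=\R_{\ge0}^2$ if $\rho=\infty$, and $\mathcal D=\R_{\ge0}\times\{0\}$ if $\rho=0$. Let $\Opt$ be the set of maximizers of $g$ on $\mathcal D$; by Assumption \ref{as:h} it is nonempty and compact. An \emph{$(a,b)$-clique--hub graph} consists of all pairs inside $I$ and all pairs between $J$ and $J^c$, for disjoint sets with $|I|=\lfloor\sqrt{aM}\rfloor$ and $|J|=\lfloor b\rho_n\rfloor$. We call the setting \emph{exceptional} if $\Delta=2$, some $F_k$ is $C_4$, and $p=n^{-1+o(1)}$, that is, $\theta=1$.

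\begin{theorem}\label{thm:ferro}
Let $h$ be nondecreasing in each coordinate and let $\rho\in\{0,\infty\}$. Then $\psi=\max_{\mathcal D}g$. Suppose further that the setting is not exceptional. Then for every $\xi>0$ there is $\eta>0$ such that, for all large $n$, with $\nu$-probability at least $1-e^{-\eta r}$ there are $(a,b)\in\Opt$ and an $(a,b)$-clique--hub graph $\Gamma$ for which:
\begin{enumerate}
\item[(a)] the sample $G$ contains all but at most $\xi M$ edges of $\Gamma$;
\item[(b)] if $\rho=\infty$, then $\|G-Q_\Gamma\|_\op<\xi\sqrt M$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:cond}
Suppose either that $\rho=\infty$ and all $F_k$ have maximum degree exactly $\Delta$, or that $\rho=0$, all $F_k$ are regular and the setting is not exceptional. For $s\in\R_{\ge0}^m$ let $\mathcal U=\{\bt(\bG)\ge\one+s\}$, coordinatewise. Then (a) and (b) hold under $\P(\,\cdot\mid\mathcal U)$, with $\Opt$ replaced by the set of minimizers of $\frac a2+b$ over
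\[
\{(a,b)\in\mathcal D:T_{F_k}(a,b)\ge1+s_k\text{ for all }k\}.
\]
\end{cor}

Thus both parts of \cite[Theorems 1.5 and 1.8]{CD} hold for all $n^{-1/\Delta}\ll p\ll1$. The case $\rho=0$ establishes the extension to regular graphs suggested in \cite[Remark 1.7]{CD}, with the hub absent. For the edge-triangle model, \cite{CD} requires $p\gg n^{-1/3}$, and $p\gg(\log n/n)^{1/4}$ for the spectral statement. Theorem \ref{thm:struct} requires $p\gg\log n/n$, and $p\gtrsim n^{-1/2}$ for the spectral statement.

\begin{remark}[Optimality of the ranges]\label{rk:sharp}
If $F$ is connected and regular and $1\ll M^{v(F)/2}\ll r$, then its upper tail is Poissonian, with speed $M^{v(F)/2}=o(r)$ \cite{HMS}. So Theorem \ref{thm:ldp} fails in that range.

The two-parameter formula of \cite{CD} also fails when $0<\rho<\infty$, for every $\Delta$. Take $m=1$ and $F_1=K_{\Delta+1}$, and put $u_i=\int U(i,y)\,dy\in[0,1]$. Then $T(\omega)=1+\frac{\Delta+1}\rho\sum_iu_i^\Delta+t(F_1,W)$. For nondecreasing $h$, convexity and \eqref{eq:profilebd} below give
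\[
\psi=\max_{a,b\ge0}\Big\{h\Big(1+\tfrac{\Delta+1}{\rho}\big(\lfloor b\rho\rfloor+(b\rho-\lfloor b\rho\rfloor)^\Delta\big)+a^{(\Delta+1)/2}\Big)-\tfrac a2-b\Big\};
\]
compare the upper tail formula in \cite{HMS}. This is smaller than $\max_{\R_{\ge0}^2}g$ if $h$ is strictly increasing and no maximizer of $g$ has $b\rho\in\mathbb Z$.

In the exceptional setting there is a tie. The profile $W=0$, $U=\one_{\{1,2\}\times[0,b]}$ has cost $b$ and $C_4$-density $1+4b^2$, and so does the clique with $a=2b$.
\end{remark}

\subsection{A model with several cliques}

Disjoint cliques are known to arise under degree constraints \cite{BD,BK2}. They can also be produced by rewarding triangles and penalizing $4$-cycles.

\begin{prop}\label{prop:cliques}
Let $\Delta=2$, $(F_1,F_2)=(C_3,C_4)$ and $n^{-1/2}\ll p\ll1$. For an integer $q\ge1$ let
\[
h(x_1,x_2)=2\min\{x_1-1,q\}-\tfrac12(x_2-1).
\]
Then $\psi=q$, and conclusions (a) and (b) of Theorem \ref{thm:ferro} hold, with the same probability bound, for a graph $\Gamma$ consisting of $q$ disjoint cliques on $\lfloor np\rfloor$ vertices each.
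\end{prop}

\subsection{Discussion and future directions}

For general $h$ we describe samples through near-optimal profiles, and do not claim that the supremum $\psi$ is attained. We prove the spectral statement only for $\rho>0$. When $\rho=0$, Theorem \ref{thm:ldp} says that the density of an irregular graph is frozen at $1$ at speed $r$. Its deviations occur at a larger speed, for which see \cite{CAHMS}. The boundary case $M^{v(F)/2}\asymp r$, where Poisson and localized effects should coexist, is not treated.

\subsection{Notational conventions}

Implicit constants may depend on $\Delta$, the $F_k$, $\rho$, and any parameter declared fixed. We put $v_*=\max_kv(F_k)$. For a graph $H$ on $[n]$, we write $d_x$ for the degree of $x$ and $v(H)$ for the number of \emph{non-isolated} vertices. A probability is \emph{negligible} if it is at most $e^{-Rr}$ for every fixed $R$ and all large $n$.

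\subsection{Organization of the paper}

Section \ref{sec:ideas} outlines the argument. Section \ref{sec:planted} contains the deterministic estimates and Section \ref{sec:core} the probabilistic ones. Theorems \ref{thm:ldp} and \ref{thm:struct} are proved in Section \ref{sec:ergm}, and the remaining results in Section \ref{sec:stab}.

\section{Proof ideas}\label{sec:ideas}

We attach to each graph $G$ a subgraph $H(G)$ which maximizes the conditional expectation of the subgraph counts, minus a small penalty per edge. Maximality is used in both directions. No edge of $H(G)$ can be deleted cheaply, so there are few possible values of $H(G)$. No small set of edges of $G$ can be added profitably, so a high-moment bound keeps the counts of $\bG$ below their expectations given $H(\bG)\subseteq\bG$. Janson's inequality gives the matching lower bound. Hence, outside a negligible event, $H(\bG)$ determines \emph{all} the densities up to a small error in \emph{both} directions. This is what allows us to drop monotonicity.

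The moment argument comes from Janson, Oleszkiewicz and Ruci\'nski \cite{JOR}. Its combination with cores, and the bound on products of degrees along core edges, come from \cite{HMS}. The correction to the cost by the entropy of the vertex set appears in \cite{CA,CAHMS}, and the role of the graphs $K_{2,N}$ was noted in \cite{HMS,BB}. To pass from a core to a profile we cut at a gap in the degree sequence, adapting the degree thresholding of \cite{LZ,BGLZ}. The deduction of ERGM results from large deviations follows \cite{ChDi,CD}. We give all these arguments in the form needed, and use no earlier upper tail theorem.

\section{Planted graphs and their profiles}\label{sec:planted}

\subsection{Consequences of Finner's inequality}

We use the following form of Finner's inequality \cite{Finner}. Let $g_1,\dots,g_j\ge0$ be functions on a product of $\sigma$-finite measure spaces, each depending on some of the coordinates. Suppose that each coordinate occurs in at most $\Delta$ of the functions, and in exactly $\Delta$ unless its measure is a probability measure. Then $\int\prod g_i\le\prod\|g_i\|_\Delta$, each norm being taken over the coordinates of $g_i$.

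Every profile satisfies $\int W\le2c(\omega)$ and $\int U\le2c(\omega)$, because $\theta\le\Delta/2$. Finner's inequality therefore gives
\begin{equation}\label{eq:profilebd}
t(F,W)\le\Big(\int W\Big)^{v(F)/2}\ \ (F\text{ regular}),\quad t_A(F,U)\le\Big(\int U\Big)^{|A|},\quad T_F(\omega)\ls(1+c(\omega))^{e(F)/\Delta}.
\end{equation}
By Assumption \ref{as:h}, it follows that $\psi<\infty$ and that near-optimal profiles have bounded cost.

Let $\cF$ be the set of all subgraphs of $F_1,\dots,F_m$. Since the $F_k$ are connected, a member of $\cF$ with an edge either is one of the regular $F_k$, or has an edge $uv$ with $\deg u<\Delta$. For $F\in\cF$ and $E\subseteq E(F)$ put $F_E=(V(F),E)$. Define $Y_F=\hat t(F,\bG/p)$ and
\begin{equation}\label{eq:expand}
f_F(H)=\E_HY_F=\hat t(F,Q_H/p)=\sum_{E\subseteq E(F)}(1-p)^{|E|}\,\hat t(F_E,H/p).
\end{equation}
For a graph $H$ on $[n]$ and an oriented edge $uv$ of $F$, let $\alpha=n^{-v(F)}p^{-e(F)}$ and
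\[
w_x=\rho_n+d_x,\qquad \kappa_{xy}=\frac{w_xw_y}M,\qquad
\Psi_{uv}(x,y)=\alpha\sum_{\phi:\,\phi(u)=x,\,\phi(v)=y}\ \prod_{e\in E(F)\setminus\{uv\}}Q_H(\phi(e)).
\]

\begin{lemma}\label{lem:basic}
Let $n\ge1$, $p\in(0,1)$ and $K\ge1$ be arbitrary. Let $e(H)\le KM$ and $F\in\cF$. The following hold with implicit constants that are polynomial in $K$.
\begin{enumerate}
\item[(a)] $\sum_xw_x\le3KM$, $\sum_{x,y}\kappa_{xy}\le9K^2M$, and $t(F,Q_H/p)\le(3K)^{e(F)/\Delta}$.
\item[(b)] $\Psi_{uv}(x,y)\ls\kappa_{xy}^{1-1/\Delta}/M$.
\item[(c)] Deleting a set $D$ of edges from $H$ lowers each of $f_F(H)$ and $\hat t(F,H/p)$ by
\[
\ls\min\Big\{(|D|/M)^{1/\Delta},\ M^{-1}\sum_{xy\in D}\kappa_{xy}^{1-1/\Delta}\Big\}.
\]
\item[(d)] If $F$ has an edge and is not regular, and $H$ has maximum degree at most $\delta n$, then $t(F,H/p)\ls p+\delta^{1/\Delta}$.
\item[(e)] $|f_F(H)-1-\one_{\{F\text{ regular}\}}\hat t(F,H/p)|\ls p+\rho_n^{1/\Delta}+1/n$.
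\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims of (a) follow from $n\rho_n=M$. Give $[n]$ the uniform probability measure. Since $Q_H^\Delta\le p^\Delta+H$ entrywise,
\[
\|Q_H/p\|_\Delta^\Delta\le3K,\qquad \|Q_H(x,\cdot)/p\|_\Delta^\Delta\le w_x/\rho_n .
\]
Finner's inequality completes (a). Applied to the coordinates other than $u,v$, it also gives
\begin{equation}\label{eq:root}
\Psi_{uv}(x,y)\ls\frac{p^{\Delta-1}}M\Big(\frac{w_x}{\rho_n}\Big)^{(\deg u-1)/\Delta}\Big(\frac{w_y}{\rho_n}\Big)^{(\deg v-1)/\Delta}.
\end{equation}
As $w_x\ge\rho_n$ and $p^\Delta/\rho_n^2=1/M$, this implies (b).

Both differences in (c) are at most $\sum_{uv}\sum_{xy\in D}\Psi_{uv}(x,y)$. Bound this either by (b), or by Finner's inequality with $\|D/p\|_\Delta^\Delta=2|D|/M$.

For (d), choose $uv$ with $\deg u<\Delta$. Then \eqref{eq:root} gives $\Psi_{uv}(x,y)\ls\kappa_{xy}^{1-2/\Delta}(w_y/n)^{1/\Delta}/M$, and $w_y/n\le p^\Delta+\delta$. Now use $t(F,H/p)\le\sum_{x,y}H_{xy}\Psi_{uv}(x,y)$, the bound $H_{xy}\kappa_{xy}^{1-2/\Delta}\le H_{xy}+\kappa_{xy}$, and (a).

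Finally, $H$ has maximum degree at most $KM=K\rho_nn$. So (e) follows from \eqref{eq:expand}, (a) and (d).
\end{proof}

A non-injective homomorphism is determined by a pair $u,u'$ with the same image, together with its restriction to $F-u$. Hence, for every graph $G$,
\begin{equation}\label{eq:noninj}
0\le t(F,G/p)-\hat t(F,G/p)\ls\rho_n^{-1}\max_ut(F-u,G/p).
\end{equation}
If $\rho_n\ge1$, iterating shows that this difference is $\ls\rho_n^{-1}\max_{F'\in\cF}\hat t(F',G/p)$.

\subsection{Dominant terms}

Fix $K\ge1$. Put $n'=n$ if $\rho>0$, and $n'=\lceil2KM\rceil$ if $\rho=0$.

\begin{lemma}\label{lem:split}
Let $e(H)\le KM$. Let $J$ be an independent set of $H$ with $|J|\le BM/n'$, where $B\ge1$, and suppose that $H[J^c]$ has maximum degree at most $\delta n'$. Then for every $k$,
\[
|f_{F_k}(H)-T_{F_k}(\omega(H,J))|\ls B^{v_*}\delta^{1/\Delta}+o(1).
\]
The implicit constant does not depend on $B$ or $\delta$, and $o(1)$ is uniform for fixed $K,B$.
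\end{lemma}

\begin{proof}
Write $F=F_k$ and $H_0=H[J^c]$. Suppose first that $\rho>0$, and fix a nonempty $E\subseteq E(F)$. Sort the maps counted by $\hat t(F_E,H/p)$ according to $A=\phi^{-1}(J)$. Let $E_1$ be the set of edges of $E$ meeting $A$, and $E_0=E\setminus E_1$. Since $|J|/n\le Bp^\Delta$, the contribution of $A$ is at most
\begin{equation}\label{eq:contrib}
B^{|A|}p^{\Delta|A|-|E_1|}\,t(F_{E_0},H_0/p),\qquad\text{and }|E_1|\le\Delta|A|.
\end{equation}
Call an error \emph{small} if it is $\ls B^{v_*}(1+\rho_n^{-1})(p+\delta^{1/\Delta})$. By Lemma \ref{lem:basic}(d), the contribution is small except in two cases.

\emph{Case 1: $F_{E_0}=F$ is regular.} Then $A=\emptyset$ and the contribution is $\hat t(F,H_0/p)$. By \eqref{eq:noninj} and Lemma \ref{lem:basic}(d), it differs by a small error from $t(F,H_0/p)=t(F,W)$.

\emph{Case 2: $E_0=\emptyset$ and $|E_1|=\Delta|A|$.} Then $A$ is an independent set of vertices of degree $\Delta$, and $E$ is the set of edges meeting $A$. Allow the vertices outside $A$ to be mapped arbitrarily into $[n]$. This adds $\ls B^{|A|}(1+|J|)/n$, which is small, and turns the contribution into
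\begin{equation}\label{eq:uA}
\rho_n^{-|A|}n^{-|\partial A|}\,\#\{\phi:A\cup\partial A\to[n]\ :\ \phi\text{ injects }A\text{ into }J,\ \phi(E)\subseteq H\}.
\end{equation}
For $\rho<\infty$ this equals $(\rho/\rho_n)^{|A|}t_A(F,U)$. For $\rho=\infty$ it equals $t_A(F,U)+O(B^{v_*}/\rho_n)$.

Summing over $E$ in \eqref{eq:expand} proves the lemma for $\rho>0$.

Now let $\rho=0$. By Lemma \ref{lem:basic}(e) we need only consider $\hat t(F,H/p)$ for regular $F$. This is the number of embeddings of $F$ in $H$ divided by $M^{v(F)/2}$. Isolated vertices play no role, so we may regard $H$ as a graph on $n'$ vertices. Apply the preceding computation with $E=E(F)$ and with $(n',p')$ in place of $(n,p)$, where $(n')^2(p')^\Delta=M$. Then $p'\to0$, and $\rho_n$ is replaced by $M/n'\ge1/(3K)$. In Case 2 the set $A$ is a side of $F$, and the prefactor in \eqref{eq:uA} is $M^{-v(F)/2}$. So \eqref{eq:uA} equals $t_A(F,U)$, since columns with fewer than $\Delta$ ones do not contribute.
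\end{proof}

\subsection{Extracting a profile}

Define the cost of a graph by
\[
c(H)=\big(e(H)-\theta v(H)\big)/M .
\]

\begin{prop}\label{prop:extract}
Fix $K\ge1$ and $\eps>0$, and let $n$ be large. Let $e(H)\le KM$. If $\theta>0$, assume that every non-isolated vertex of $H$ has degree at least $\Delta$. Then $H$ has a subgraph $H'$, with an independent set $J$, such that $\omega=\omega(H',J)$ satisfies
\[
\max_k|f_{F_k}(H)-T_{F_k}(\omega)|\le\eps,\qquad c(\omega)\le c(H)+\eps .
\]
If $\theta=0$, then also $e(H\setminus H')\le\eps M$.
\end{prop}

\begin{proof}
Let $\gamma>0$ be small. Choose $1=\delta_0>\delta_1>\cdots$ with $\delta_{i+1}\le\gamma^2$ and $(2K/\delta_i)^{v_*}\delta_{i+1}^{1/\Delta}\le\gamma$. The degrees of $H$ sum to at most $2KM$. So for some $i\le2K/\gamma$, the vertices with degree in $(\delta_{i+1}n',\delta_in']$ meet at most $\gamma M$ edges. Delete these edges.

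Let $J$ be the set of vertices whose degree in $H$ exceeds $\delta_in'$. Then $|J|\le BM/n'$ with $B=2K/\delta_i$, so $|J|^2=o(M)$. Delete the edges inside $J$ as well, and call the result $H'$. By Lemma \ref{lem:basic}(c), each $f_{F_k}$ has changed by $O(\gamma^{1/\Delta})$. Lemma \ref{lem:split} applies to $(H',J)$ with $\delta=\delta_{i+1}$, and has error $O(\gamma)+o(1)$. If $\theta=0$, then $c(\omega)\le(1+o(1))e(H')/M$ and we are done.

Let $\theta>0$. Delete also the edges of $H'[J^c]$ that meet a vertex of $H$-degree at most $1/\gamma$. Such an edge has
\[
\kappa_{xy}\le(\rho_n+1/\gamma)(\rho_n+\gamma^2n')/M\ls\gamma+o(1).
\]
By Lemma \ref{lem:basic}(c), each $f_{F_k}$ changes by $O(\gamma^{1-1/\Delta})$, and Lemma \ref{lem:split} still applies. Lastly, delete the edges from $J$ to vertices with fewer than $\Delta$ neighbors in $J$; this does not change $\omega$. Continue to call the graph $H'$.

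A non-isolated vertex of $H'$ now lies in $J$, or indexes a nonzero column of $U$, or has $H$-degree greater than $1/\gamma$. Hence
\[
Mc(\omega)\le e(H')-\theta v(H')+\theta(|J|+2K\gamma M),
\]
where $|J|=O(B)=o(M)$. The quantity $e(H)-\theta v(H)$ is the sum of $d_x/2-\theta$ over non-isolated vertices, and these terms are nonnegative because $\theta\le\Delta/2$. Therefore $c(H')\le c(H)$. Taking $\gamma$ small finishes the proof.
\end{proof}

\section{The core of an \ER graph}\label{sec:core}

By Assumption \ref{as:p} we can choose $\lambda=\lambda_n\to\infty$ such that $\lambda\le\sqrt L$ and $\lambda^2r\ll M^{v(F)/2}$ for every regular $F\in\cF$. Put
\[
\Phi(H)=\sum_{F\in\cF}f_F(H)\quad\text{if }\theta=0,\qquad
\Phi(H)=\sum_{F\in\cF\text{ regular}}\hat t(F,H/p)\quad\text{if }\theta>0 .
\]
Call $H$ a \emph{core} if $e(H)\le ML^2$ and the deletion of any one edge lowers $\Phi$ by at least $1/(\lambda^2r)$. For a graph $G$, let $H(G)$ maximize
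\[
\Phi(H)-e(H)/(\lambda^2r)
\]
among subgraphs of $G$ with at most $ML^2$ edges, with ties broken by a fixed rule. Then $H(G)$ is a core.

\subsection{Counting cores}

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(a)] Every core satisfies $e(H)\le R_0Mc(H)$, where $R_0\ge1$ depends only on $\Delta$ and $v_*$. If $\theta>0$, its non-isolated vertices have degree at least $\Delta$.
\item[(b)] For each fixed $a\ge0$, the sum of $p^{e(H)}$ over all cores with $c(H)\ge a$ is at most $e^{-(a-o(1))r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $\theta>0$. Each edge of $H$ lies in a copy of a regular $F\in\cF$, which gives the degree bound. This copy contains a vertex whose degree in $H$ exceeds $\Delta$. Otherwise it would be a component of $H$, and deleting one of its edges would lower $\Phi$ by only $O(M^{-v(F)/2})\ll1/(\lambda^2r)$.

So each vertex of degree $\Delta$ starts a path of length less than $v_*$ that ends at a vertex $z$ with $d_z>\Delta$, and whose other vertices have degree $\Delta$. At most $\Delta^{v_*}d_z$ such paths end at $z$. Hence
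\[
2e(H)\le(1+\Delta^{v_*+1})\sum_{z:\,d_z>\Delta}d_z\le(1+\Delta^{v_*+1})(\Delta+1)\big(2e(H)-\Delta v(H)\big).
\]
Since $\theta\le\Delta/2$, the last factor is at most $2Mc(H)$.

(b) Apply Lemma \ref{lem:basic}(c) with $K=L^2$. As $\lambda^2r\le ML^2$, every edge $xy$ of a core has $\kappa_{xy}\ge L^{-R}$ for a constant $R$. Round each $w_x$ up to a number $\tilde w_x\in\{2^j\rho_n:j\ge0\}$. Then $H$ is contained in
\[
\Pi=\{xy:\tilde w_x\tilde w_y\ge ML^{-R}\},\qquad |\Pi|\le\frac{L^R}M\Big(\sum_x\tilde w_x\Big)^2\le L^{R'}M,
\]
for a constant $R'$.

We count cores with $j$ edges and $i\le2j$ non-isolated vertices, using $\binom Nkz^k\le e^{Nz}$.
\begin{itemize}
\item The non-isolated vertices can be chosen in $\binom ni\le e^Mp^{-\theta_ni}$ ways; take $z=\min(\rho_n,1)$.
\item Each of them has $O(L)$ possible values of $\tilde w_x$, since $w_x\le(1+p^{-\Delta})\rho_n$. These choices determine $\Pi$.
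\item The edges can then be chosen in $\binom{|\Pi|}j\le e^ML^{R'j}$ ways.
\end{itemize}
So the sum of $p^j$ over these cores is at most
\[
e^{2M}L^{O(j)}p^{j-\theta_ni}\le e^{2M}p^{(1-o(1))(j-\theta i)},
\]
where we used $j\le R_0(j-\theta i)$ from (a). There are $O(M^2L^4)=e^{o(r)}$ pairs $(i,j)$, and $M=o(r)$.
\end{proof}

\subsection{The core determines the densities}

We use Janson's inequality \cite{Janson} in the following form. Let $Z=\alpha\sum_i\one\{S_i\subseteq\bG\}$ for a finite family of edge sets $S_i$. Then $\P(Z\le\E Z-z)\le e^{-z^2/(2\Sigma)}$ for $z>0$. Here $\Sigma=\alpha^2\sum\P(S_i\cup S_j\subseteq\bG)$, summed over ordered pairs $(i,j)$, possibly equal, with $S_i\cap S_j\ne\emptyset$.

\begin{lemma}\label{lem:lower}
Fix $K\ge1$, $\eps>0$ and $F\in\cF$. Uniformly over all graphs $H$ with $e(H)\le KM$, the probability $\P_H(Y_F\le f_F(H)-\eps)$ is negligible.
\end{lemma}

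\begin{proof}
We may assume that $F$ has an edge. It suffices to find $Z\le Y_F$ of the above form under $\P_H$, up to an additive constant, with $\E_HZ\ge f_F(H)-o(1)$ and $\Sigma\ll1/r$.

Let $\rho>0$. Call a pair $xy\notin H$ \emph{heavy} if $\kappa_{xy}>p$. Let $Z$ be the part of $Y_F$ coming from maps $\phi$ that send no edge to a heavy pair; the relevant edge sets are $\phi(F)\setminus H$. By Lemma \ref{lem:basic}(a,b),
\[
f_F(H)-\E_HZ\ls\frac pM\sum_{\kappa_{xy}>p}\kappa_{xy}^{1-1/\Delta}\le\frac{p^{1-1/\Delta}}M\sum_{x,y}\kappa_{xy}\ls p^{1-1/\Delta}.
\]
Fix a map $\phi$ counted by $Z$ and a pair $xy\in\phi(F)\setminus H$. Adding $\phi(F)$ to $H$ increases each $w_z$ by at most a constant factor, because $w_z\ge\rho_n\gtrsim1$. So Lemma \ref{lem:basic}(b), applied to $H\cup\phi(F)$, gives
\[
\alpha\sum_{\phi':\,xy\in\phi'(F)}\P_{H\cup\phi(F)}\big(\phi'(F)\subseteq\bG\big)\ls p^{1-1/\Delta}/M .
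\]
Summing over $xy$ and $\phi$ yields $\Sigma\ls f_F(H)p^{1-1/\Delta}/M\ll1/r$.

Let $\rho=0$, and take $Z=\hat t(F,H/p)+\hat t(F,(\bG\setminus H)/p)$. The second term has mean $1-o(1)$, since $e(H)=o(n^2)$. By Lemma \ref{lem:basic}(e), $\E_HZ\ge f_F(H)-o(1)$. Sorting pairs of copies by their intersection gives $\Sigma\ls\max_{F'}(n^{v(F')}p^{e(F')})^{-1}$, where $F'$ ranges over nonempty subgraphs of $F$ without isolated vertices. Now
\[
n^{v(F')}p^{e(F')}=M^{v(F')/2}p^{e(F')-\Delta v(F')/2}.
\]
If $F'$ is not regular, this is at least $Mp^{-1/2}\gg r$. If $F'$ is regular, it is $\gg r$ by Assumption \ref{as:p}.
\end{proof}

\begin{prop}\label{prop:core}
For fixed $K\ge1$ and $\eps>0$, the event
\[
\Big\{c(H(\bG))\le K,\quad\max_k|\bt(\bG)_k-f_{F_k}(H(\bG))|>\eps\Big\}
\]
has negligible probability.
\end{prop}

\begin{proof}
Fix $F\in\cF$ and a core $H$ with $c(H)\le K$. Then $e(H)\le R_0KM$ and $f:=f_F(H)=O(1)$. Put $\ell=\lceil\lambda r\rceil$.

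Suppose that $H(G)=H$, and that $S\subseteq G$ has at most $e(F)\ell$ edges. Then $e(H\cup S)\le ML^2$, so maximality gives
\[
\Phi(H\cup S)-\Phi(H)\le e(F)\ell/(\lambda^2r)=o(1).
\]
Every summand of $\Phi$ is increasing. It follows that, for large $n$,
\begin{equation}\label{eq:tame}
f_F(H\cup S)\le f+\eps/2 .
\end{equation}
This is immediate if $\theta=0$. If $\theta>0$, use Lemma \ref{lem:basic}(e) with $L^2$ in place of $K$; its error term is $o(1)$ because $\rho_n=p^{\theta+o(1)}$.

For injective maps $\phi_1,\dots,\phi_\ell$ put $S_i=\phi_1(F)\cup\dots\cup\phi_i(F)$, with $S_0=\emptyset$. Then
\[
Y_F^\ell\,\one\{H(\bG)=H\}\le\alpha^\ell\sum\one\{S_\ell\subseteq\bG\},
\]
where the sum runs over the sequences for which $S_0,\dots,S_{\ell-1}$ satisfy the deterministic condition \eqref{eq:tame}. Take expectations under $\P_H$, and sum over $\phi_\ell,\dots,\phi_1$ in turn, using
\[
\alpha\sum_{\phi_i}\P_H(S_i\subseteq\bG)=\P_H(S_{i-1}\subseteq\bG)\,f_F(H\cup S_{i-1}).
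\]
The expectation is at most $(f+\eps/2)^\ell$. By Markov's inequality,
\[
\P_H\big(H(\bG)=H,\ Y_F>f+\eps\big)\le\Big(\frac{f+\eps/2}{f+\eps}\Big)^\ell ,
\]
which is negligible because $\ell\gg r$. Lemma \ref{lem:lower} handles the event $Y_F<f-\eps$.

Multiply by $\P(H\subseteq\bG)=p^{e(H)}$, and sum over cores using Lemma \ref{lem:count}(b) with $a=0$. This proves the claim for every $Y_F$ with $F\in\cF$. In particular, when $c(H(\bG))\le K$ all these variables are $O(1)$ outside a negligible event. For $\rho=\infty$, the claim for the densities $t$ now follows from \eqref{eq:noninj}.
\end{proof}

\subsection{Order of the upper tail}

The next bound extends \cite[Proposition C.1]{CD} to the present range of $p$.

\begin{lemma}\label{lem:tail}
There are $u_0,c_0>0$ such that, for all large $n$, all $k$ and all $u\ge u_0$,
\[
\P(\bt(\bG)_k\ge u)\le\exp\big(-c_0u^{\Delta/e(F_k)}r\big).
\]
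\end{lemma}

\begin{proof}
Write $F=F_k$, and let $\tau$ be the density in use, $\hat t$ or $t$. Put $u_0=1+\max_k(6R_0)^{e(F_k)/\Delta}$. Lemma \ref{lem:count}, Proposition \ref{prop:core} with $K=2$, and Lemma \ref{lem:basic}(a) give $\P(\tau(F,\bG/p)\ge u_0)\le e^{-r}$ for large $n$.

Any sequence $q\in[p,p^{1/(2\Delta)}]$ satisfies Assumption \ref{as:p} along a subsequence, and has $nq^\Delta\to\infty$ if $\rho=\infty$. Arguing by contradiction along subsequences, we find that for large $n$ and all such $q$,
\begin{equation}\label{eq:q}
\P\big(\tau(F,\bG_{n,q})\ge u_0q^{e(F)}\big)\le\exp\big(-n^2q^\Delta\log(1/q)\big)\le\exp\big(-n^2q^\Delta L/(2\Delta)\big).
\end{equation}

Given $u\ge u_0$, define $q\ge p$ by $u_0q^{e(F)}=up^{e(F)}$, so that $n^2q^\Delta=M(u/u_0)^{\Delta/e(F)}$. If $q\le p^{1/(2\Delta)}$, the claim follows from \eqref{eq:q} by coupling $\bG_{n,p}\subseteq\bG_{n,q}$. Otherwise, Finner's inequality shows that $\tau(F,\bG)\ge q^{e(F)}$ forces $e(\bG)\ge j:=n^2q^\Delta/2$. By the binomial tail bound, this has probability at most $(ep/q^\Delta)^j\le(e\sqrt p)^j\le p^{j/4}$.
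\end{proof}

\section{Proofs of results for ERGMs}\label{sec:ergm}

\subsection{Proof of Theorem \ref{thm:ldp}}

The function $\mathcal I$ is lower semicontinuous by construction. Its level sets are bounded by \eqref{eq:profilebd}, and $\mathcal I(T(\omega))\le c(\omega)$.

\emph{Upper bound.} Let $\mathcal K$ be closed and let $0<a<a'<\inf_{\mathcal K}\mathcal I$. The compact set $\{\mathcal I\le a'\}$ is at positive distance from $\mathcal K$. Take $\eps$ small. By Propositions \ref{prop:core} and \ref{prop:extract}, outside a negligible event, $c(H(\bG))\le a$ implies that $\bt(\bG)$ is within $2\eps$ of some $T(\omega)$ with $c(\omega)\le a'$. In that case $\bt(\bG)\notin\mathcal K$. Lemma \ref{lem:count}(b) therefore gives $\P(\bt(\bG)\in\mathcal K)\le e^{-(a-o(1))r}$.

\emph{Lower bound.} Fix a profile $\omega=(W,U)$ and $\eps>0$. It suffices to prove
\begin{equation}\label{eq:lb}
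\P(\|\bt(\bG)-T(\omega)\|_\infty<\eps)\ge e^{-(c(\omega)+o(1))r}.
\end{equation}
Discretize $\omega$ by reversing the rescaling that defines $\omega(H,J)$. That is, place a blow-up of $W$ on a set $I$ of $O(\sqrt M)$ vertices, and a blow-up of $U$ between a disjoint set $J$ and $J^c$. As $W$ and $U$ are step functions, the resulting graph $H$ satisfies
\[
e(H)=\Big(\tfrac12\int W+\int U+o(1)\Big)M,\qquad T(\omega(H,J))\to T(\omega).
\]
Lemma \ref{lem:split} applies with $B=O(1)$ and $\delta=O(\sqrt M/n')\to0$. Hence $f_{F_k}(H)\to T_{F_k}(\omega)$.

By Lemma \ref{lem:lower},
\[
\E_H|Y_{F_k}-f_{F_k}(H)|=2\E_H(f_{F_k}(H)-Y_{F_k})_+\to0 .
\]
So $\bt(\bG)\to T(\omega)$ in $\P_H$-probability; for the densities $t$ we also use \eqref{eq:noninj} and Lemma \ref{lem:basic}(a). Multiplying by $p^{e(H)}$ proves \eqref{eq:lb} when $\theta=0$.

Let $\theta>0$. Now $|J|=O(1)$. The nonzero columns of $U$ are represented by a set $D$ of $N=(\mu+o(1))M$ vertices, where $\mu=|\{y:U(\cdot,y)\not\equiv0\}|$. Keep $I$ and $J$ fixed, and choose one such graph $H_D$ for each $N$-subset $D$ of $[n]\setminus(I\cup J)$.

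Let $\mathcal E_D$ be the event that $H_D\subseteq\bG$ and that no vertex outside $I\cup J\cup D$ has $\Delta$ or more neighbors in $J$. These events are disjoint, since each vertex of $D$ has at least $\Delta$ neighbors in $J$. Also $\P_{H_D}(\mathcal E_D)=1-O(\rho_n)\to1$. The number of sets $D$ is at least $p^{-\theta_nN}e^{-O(M)}$. Summing over $D$ gives \eqref{eq:lb}.

\emph{Free energy.} By Assumption \ref{as:h}, for each $\eps>0$ we have $h(x)\le O_\eps(1)+\eps\sum_kx_k^{\Delta/e(F_k)}$. Taking $\eps$ small and using Lemma \ref{lem:tail}, we obtain
\begin{equation}\label{eq:mom}
\E e^{2rh(\bt(\bG))}\le e^{O(r)}.
\end{equation}
This is the moment condition in Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, which gives $\Lambda/r\to\sup(h-\mathcal I)$. By continuity of $h$, this supremum equals $\psi$. \qed

\subsection{Proof of Theorem \ref{thm:struct}}

Assume $\xi\le1$ and put $\zeta=\xi^2/200$. By \eqref{eq:mom} and the Cauchy--Schwarz inequality, every event $\mathcal B$ satisfies $\nu(\mathcal B)\le e^{O(r)}\P(\mathcal B)^{1/2}$. By Lemma \ref{lem:count} and Proposition \ref{prop:core}, we can therefore fix $K$ such that for every $\eps>0$ the event
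\[
\mathcal E=\Big\{c(H(G))\le K,\ \max_k|\bt(G)_k-f_{F_k}(H(G))|\le\eps\Big\}
\]
has $\nu(\mathcal E^c)\le e^{-r}$ for large $n$.

For each core $H$ with $c(H)\le K$, take $H'$, $J$ and $\omega_H$ from Proposition \ref{prop:extract}. Put
\[
D(H)=\psi-h(T(\omega_H))+c(\omega_H)\ge0 .
\]
On $\mathcal E\cap\{H(G)=H\}$, the vectors $\bt(G)$ and $T(\omega_H)$ are within $2\eps$ of each other and lie in a fixed bounded set. Choosing $\eps\le\zeta$ small enough, uniform continuity gives
\[
h(\bt(G))\le\psi-D(H)+c(H)+2\zeta .
\]
Splitting $[0,K]$ into short intervals in Lemma \ref{lem:count}(b) shows that $\sum_{c(H)\le K}p^{e(H)}e^{rc(H)}\le e^{o(r)}$. Since $\Lambda=(\psi+o(1))r$, any family of events $\mathcal B_H$ satisfies
\begin{equation}\label{eq:transfer}
\nu\big(\mathcal E\cap\{G\in\mathcal B_{H(G)}\}\big)\le e^{(2\zeta+o(1))r}\max_He^{-rD(H)}\P_H(\mathcal B_H).
\end{equation}
In particular, $\nu(\mathcal E\cap\{D(H(G))>\xi\})\le e^{-\xi r/2}$. This proves the first two assertions, for the subgraph $H'$.

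Now let $\rho>0$, so that $n=o(r)$. The Kearns--Saul inequality \cite{KS,BeKo} states that a Bernoulli$(p)$ variable $X$ satisfies
\[
\E e^{z(X-p)}\le\exp\Big(\frac{(1-2p)z^2}{4\log((1-p)/p)}\Big).
\]
For $p\le1/4$ the right side is at most $e^{z^2/(2L)}$. Under $\P_H$, the entries of $\bG-Q_H$ above the diagonal are independent, and each is either zero or distributed as $X-p$. So for a unit vector $x$,
\[
\P_H\big(|\langle x,(\bG-Q_H)x\rangle|>z\big)\le2e^{-z^2L/4}.
\]
A union bound over a $\frac14$-net of the sphere with at most $9^n$ points gives
\[
\P_H\big(\|\bG-Q_H\|_\op>\xi\sqrt M/2\big)\le2\cdot9^ne^{-\xi^2r/64}.
\]
Insert this in \eqref{eq:transfer}, noting that $2\zeta<\xi^2/64$. Finally, $\|Q_H-Q_{H'}\|_\op\le\sqrt{2\eps M}\le\xi\sqrt M/2$. \qed

\section{Stability for the variational problem}\label{sec:stab}

We call a sequence of pairs $(H,J)$, indexed by a subsequence of $n$, \emph{optimizing} if the profiles $\omega=\omega(H,J)$ satisfy $h(T(\omega))-c(\omega)\to\psi$. Their costs are then bounded. For the structural claims of Theorem \ref{thm:ferro} and Proposition \ref{prop:cliques}, it suffices to prove:
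\begin{quote}
$(*)$ Every optimizing sequence has a subsequence along which there are graphs $\Gamma$ of the required form with $e(\Gamma\setminus H)=o(M)$, and with $e(\Gamma\triangle H)=o(M)$ if $\rho=\infty$.
\end{quote}
Indeed, $(*)$ implies by contradiction that for each $\eps>0$ there is $\xi'>0$ with the following property. For large $n$, every pair whose value is at least $\psi-\xi'$ satisfies these bounds with $\eps M$ in place of $o(M)$. Now apply Theorem \ref{thm:struct}, together with $\|Q_H-Q_\Gamma\|_\op^2\le2e(\Gamma\triangle H)$.

\subsection{Proof of Theorem \ref{thm:ferro}}

For $(a,b)\in\mathcal D$, the profile $W=\one_{[0,\sqrt a]^2}$, $U=\one_{[0,b]\times[0,1]}$ (with $U=0$ if $b=0$) has value $g(a,b)$. So $\psi\ge\max_{\mathcal D}g$. We compare an arbitrary profile with one of these.

\emph{Step 1: the function $W$.} Put $a=\int W$ and $d(x)=\int W(x,y)\,dy$. If $a>0$, let $\pi$ and $\pi'$ be the probability measures with densities $W/a$ and $d(x)d(y)/a^2$. Put $Z=d(x)d(y)/a$. Then $Z\,d\pi\le d\pi'$, so $\E_\pi Z\le1$ and
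\[
\sigma:=\E_\pi Z^{1-1/\Delta}\le1 .
\]
If $a=0$, set $\sigma=1$. For regular $F=F_k$, fix the two coordinates of one edge and apply Finner's inequality to the others. This gives
\begin{align*}
t(F,W)&\le a^{(e(F)-2\Delta+1)/\Delta}\int W(x,y)\big(d(x)d(y)\big)^{1-1/\Delta}\,dx\,dy\\
&=\sigma a^{v(F)/2}\le(a')^{v(F)/2},\qquad\text{where }a':=\sigma^{2/v_*}a\le a .
\end{align*}

\emph{Step 2: the function $U$ when $\rho=\infty$.} Put $b=\int U$, $u(x)=\int_0^1U(x,y)\,dy$ and $\beta=\int u(1-u)$. For a singleton $A$ we have $t_A(F,U)=\int u^\Delta\le b-\beta$. For the other $A$ we use \eqref{eq:profilebd}.

Let $R\ge1$ bound the derivatives of all $P_{F_k^\star}$ on $[0,b]$, and put $b'=b-\beta/R$. Then $T_{F_k}(\omega)\le T_{F_k}(a',b')$ for every $k$. Since $h$ is nondecreasing,
\begin{equation}\label{eq:cmp1}
h(T(\omega))-c(\omega)\le g(a',b')-\tfrac12(a-a')-\beta/R .
\end{equation}

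\emph{Step 3: the function $U$ when $\rho=0$.} Put $b=c(\omega)-a/2$. Let $j(y)$ be the number of ones in column $y$, so that $b=\int_{\{j>0\}}(j(y)-\theta)\,dy$. For $x\in\N^\Delta$ let $\mu(x)=\int\prod_iU(x_i,y)\,dy$ if the $x_i$ are distinct, and $\mu(x)=0$ otherwise. Write $(j)_\Delta=j(j-1)\cdots(j-\Delta+1)$. Minkowski's inequality gives
\[
\|\mu\|_\Delta\le\int(j(y))_\Delta^{1/\Delta}\,dy\le\gamma b,\qquad \gamma:=\sup_{j\ge\Delta}\frac{(j)_\Delta^{1/\Delta}}{j-\theta}.
\]
For a side $A$ of a regular bipartite $F$, integrate out the variables $y_v$ and apply Finner's inequality. This yields $t_A(F,U)\le\|\mu\|_\Delta^{v(F)/2}$.

Let $\gamma_*$ be the maximum of $2^{2/v(F_k)}\gamma$ over regular bipartite $F_k$, with $\gamma_*=0$ if there are none. For every regular $F=F_k$,
\[
T_F(\omega)\le1+(a')^{v(F)/2}+(\gamma_*b)^{v(F)/2}\le1+(a'+\gamma_*b)^{v(F)/2}.
\]
For the other $F_k$ we have $T_{F_k}(\omega)=1$. Hence
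\begin{equation}\label{eq:cmp2}
h(T(\omega))-c(\omega)\le g(a'+\gamma_*b,0)-\tfrac12(a-a')-(1-\gamma_*/2)b .
\end{equation}

We claim that $\gamma_*\le2$, with strict inequality unless the setting is exceptional. If $\Delta\ge3$, then $(j)_\Delta^{1/\Delta}\le j-\frac{\Delta-1}2$ and $\theta\le\frac\Delta2$ give $\gamma\le1+\frac1\Delta\le\frac43$. Also $v(F_k)\ge6$ for regular bipartite $F_k$, so $\gamma_*\le\frac43\,2^{1/3}<2$. If $\Delta=2$, then $\gamma\le\max\{\sqrt2/(2-\theta),\sqrt{3/2}\}\le\sqrt2$, with equality only if $\theta=1$. Moreover $2^{2/v(F_k)}\le\sqrt2$ for even cycles, with equality only for $C_4$. This proves the claim.

By \eqref{eq:cmp1} and \eqref{eq:cmp2}, $\psi=\max_{\mathcal D}g$.

\emph{Step 4: proof of $(*)$.} Take an optimizing sequence in a non-exceptional setting. Since costs are bounded, $R$ can be taken constant. The same two inequalities force $a-a'\to0$. They also force $\beta\to0$ if $\rho=\infty$, and $b\to0$ if $\rho=0$. By continuity of $g$, along a subsequence $(a,b)\to(a_*,b_*)\in\Opt$.

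If $\rho=\infty$, put $J_*=\{u>1/2\}$. Then
\[
\|U-\one_{J_*\times[0,1]}\|_1=\int\min(u,1-u)\le2\beta\to0,\qquad\text{so }|J_*|\to b_* .
\]

We next find a set $S$ with $\|W-\one_{S\times S}\|_1\to0$. If $a_*=0$, take $S=\emptyset$. Otherwise $\sigma\to1$. The function $1+(1-\frac1\Delta)(z-1)-z^{1-1/\Delta}$ is nonnegative, and is bounded away from zero outside each neighborhood of $z=1$. Its expectation at $Z$ under $\pi$ is at most $1-\sigma$. So $Z\to1$ in $\pi$-probability. Since $Z\,d\pi\le d\pi'$, the same holds in $\pi'$-probability.

Under $\pi'$, the variable $\log Z$ is the sum of two independent copies of $\log(d(x)/\sqrt a)$. Each of them must therefore tend to $0$ in probability. Let $S=\{x:|\log(d(x)/\sqrt a)|\le\eps\}$, with $\eps\to0$ sufficiently slowly. Then $\int_{S^c}d\to0$. It follows that $|S|\to\sqrt{a_*}$, and that
\[
\int_{S\times S}W\ge a-2\int_{S^c}d=a_*-o(1).
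\]
Hence $\|W-\one_{S\times S}\|_1\to0$.

The sets $S$ and $J_*$ are defined by degrees, so they correspond to disjoint sets of vertices. Adjusting their sizes to $\lfloor\sqrt{a_*M}\rfloor$ and $\lfloor b_*\rho_n\rfloor$ changes $o(M)$ edges; for the hub this uses $n=o(M)$. This proves $(*)$. \qed

\subsection{Proof of Corollary \ref{cor:cond}}

Let $\phi_*$ be the minimum of $\frac a2+b$ in the statement. We encode the constraint as a penalty, taking
\begin{align*}
h(x)&=-2\max_k(1+s_k-x_k)_+&&\text{if }\rho=\infty,\\
h(x)&=-\max_k\big(s_k^{2/v(F_k)}-(x_k-1)_+^{2/v(F_k)}\big)_+&&\text{if }\rho=0 .
\end{align*}
In both cases $h$ is bounded, continuous and nondecreasing, and $h(\bt(\bG))=0$ on $\mathcal U$.

Let $\rho=\infty$ and put $\delta=\max_k(1+s_k-T_{F_k}(a,b))_+$. The point $(a,b+\delta)$ is feasible, since each $P_{F_k^\star}$ has derivative at least $1$. So $g(a,b)\le-\phi_*-\delta$. If $\rho=0$, then $g(a,0)=-(2\phi_*-a)_+-a/2$. In both cases $\psi=-\phi_*$, and $\Opt$ is the set of minimizers in the statement.

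Increasing a minimizer slightly, in $b$ if $\rho=\infty$ and in $a$ if $\rho=0$, makes all the constraints strict. So \eqref{eq:lb} gives $\P(\mathcal U)\ge e^{-(\phi_*+o(1))r}$. For every event $\mathcal B$ we thus have
\[
\P(\mathcal B\mid\mathcal U)\le e^{\Lambda}\nu(\mathcal B)/\P(\mathcal U)\le e^{o(r)}\nu(\mathcal B).
\]
Apply Theorem \ref{thm:ferro}. \qed

\subsection{Proof of Proposition \ref{prop:cliques}}

Regard $W$ and $U$ as integral operators, so that $W^2$ is the operator square. Let $u(x)=\int_0^1U(x,y)\,dy$. Then
\begin{gather*}
T_{C_3}(\omega)=1+3\int u^2+\tr W^3,\qquad T_{C_4}(\omega)=1+4\int u^2+2\|U^*U\|_\HS^2+\tr W^4,\\
c(\omega)=\tfrac12\tr W^2+\int u .
\end{gather*}
Using $2\min(z,q)-z=q-|z-q|$, we obtain the identity
\[
h(T(\omega))-c(\omega)=q-|T_{C_3}(\omega)-1-q|-\tfrac12\|W-W^2\|_\HS^2-\int u(1-u)-\|U^*U\|_\HS^2 .
\]
The value $q$ is attained when $U=0$ and $W$ consists of $q$ disjoint unit squares along the diagonal. So $\psi=q$.

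Along an optimizing sequence, all the subtracted terms tend to zero. Since $\|U^*U\|_\HS\ge\int u^2$, we get
\[
\int U\to0,\qquad\|W-W^2\|_\HS\to0,\qquad\tr W^3\to q .
\]
Let $d(x)=\int W(x,y)\,dy$ and $V=\{d\ge1/2\}$. If $x\notin V$, then $W^2(x,y)<1/2$ for every $y$. Hence the mass of $W$ outside $V\times V$ is at most $4\|W-W^2\|_\HS^2\to0$. As $\int W$ is of order one, so is $|V|$. Moreover,
\[
\int_{V\times V}(1-W(x,y))\,W^2(x,y)\,dx\,dy\le|V|\,\|W-W^2\|_\HS\to0 .
\]
So $V$ corresponds to an induced subgraph of $H$ with $N\asymp np$ vertices and $o(N^3)$ induced three-vertex paths. By the induced removal lemma \cite{AFKS}, such a graph can be made free of induced three-vertex paths by changing $o(N^2)$ pairs. The result is a disjoint union of cliques, say of sizes $z_i\,np$.

The corresponding block kernel is within $o(1)$ of $W$ in Hilbert--Schmidt norm, and its nonzero eigenvalues are the $z_i$. Therefore
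\[
\sum_iz_i^2(1-z_i)^2\to0,\qquad\sum_iz_i^3\to q .
\]
It follows that exactly $q$ of the $z_i$ tend to $1$, and that the squares of the others sum to $o(1)$. This proves $(*)$. \qed

\end{document}
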